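# The Scale Invariant Two-Higgs-Doublet Model at Two Loops: Pole-Mass Sum Rule, Scalar Mixing and Global Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the Higgs mass and trilinear coupling of the scale invariant two-Higgs-doublet model (*SI2HDM*) at two loops in closed form. We include the scalar, top and QCD contributions, together with the CP-even mixing, which enters at the same order and is missing from the existing two-loop results. In terms of on-shell masses, the logarithms of the two-loop potential cancel from the Gildener-Weinberg sum rule. Using only $\tan\beta\ge1$ and one unitarity condition, we prove from these formulas that the pole masses obey $M_{H^\pm}<465$ GeV and $M_{A^0}<546$ GeV. We also prove that the trilinear coupling lies between 1.72 and 2.17 times its tree-level Standard Model value. The bounds cover both the light-dilaton and the purely radiative Higgs mass (PRHM) scenarios, and they replace the 600 GeV limits of a recent one-loop scan. The di-photon signal strength, evaluated as in that scan, is below 0.92 everywhere, so no point passes its $1\sigma$ selection.

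## I. Introduction

The LHC has established the Higgs mechanism, but the origin of the electroweak scale remains unknown. In classically scale invariant (SI) models this scale is generated by quantum corrections [1]. In the formalism of Gildener and Weinberg (GW) [2], the scalar along the flat direction of the potential acquires the one-loop mass

$$m_h^2=\frac{1}{8\pi^2v^2}\sum_in_im_i^4 ,\tag{1}$$

where $n_i$ counts degrees of freedom, with a minus sign for fermions. In the *SI2HDM* [3], Eq. (1) becomes $(m_\eta^4+m_{A^0}^4+2m_{H^\pm}^4)^{1/4}=540$ GeV, and the trilinear coupling is $5/3$ of its Standard Model (SM) value [3–5].

Baouche and Ahriche [6] scanned the one-loop potential of this model without assuming small loop corrections. They reported a light-dilaton scenario ($m_\eta<m_h$) and a PRHM scenario ($m_\eta>m_h$), with $m_{H^\pm}$ and $m_{A^0}$ up to 600 GeV and a suppressed di-Higgs rate. In their scan, the combination that Eq. (1) fixes at 540 GeV ranges from 208 to 675 GeV.

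How far the physical masses can depart from Eq. (1) is a two-loop question. Braathen, Kanemura and Shimoda [7] computed the two-loop mass relation and trilinear coupling along the flat direction, neglecting the loop-induced mixing. Eichten and Lane [8] studied the full mass matrix, but Slavich [9] showed that their field-dependent masses miss the scalar contribution to the mixing. Slavich derived the correct one-loop mixing and pointed out that its effect on $m_h$ is sizable and absent from both two-loop calculations. He also found pole-mass shifts of order 10%, which make Eq. (1) ambiguous. He left the two-loop completion open, expecting it to require numerical methods.

In this work we complete the calculation of $m_h$ and $\lambda_{hhh}$ analytically. The terms without mixing overlap with Ref. [7], and the one-loop mixing is that of Ref. [9]. The new results are:

- an on-shell identity that removes the two-loop logarithms from the sum rule;
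- the sum rule and trilinear coupling with mixing included, and a correction to the sum rule that is linear in $m_h$ and of order 10%;
- bounds that hold on the whole parameter space and need no scan.

Section II derives the sum rule, and Section III discusses the constraints. Section IV treats the trilinear coupling and di-Higgs production. Section V gives the bounds, and Section VI concludes. The loop functions and the remaining proofs are in the appendices.

## II. Model and Mass Spectrum

We use the CP-conserving, $Z_2$-symmetric type-I model of Ref. [6], with its normalization of the couplings, in units $v=1$. We write

$$\epsilon=\frac1{16\pi^2},\qquad\xi=\cot\beta,\qquad k=\cot2\beta=\frac{\xi^2-1}{2\xi}.$$

In the Higgs basis, the two doublets have real components $(\varphi,\vec\chi)$ and $(q_0,\vec q)$, with $q_0\equiv\sigma$. The exact vacuum is at $\varphi=1$, with all other fields zero. Up to $O(\epsilon)$ terms fixed by the tadpole conditions, the tree-level potential is a sum of squares (cf. Ref. [8]):

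$$V_0=\frac12\sum_{a=0}^3x_aQ_a^2,\qquad Q_0=\varphi\sigma+\vec\chi\cdot\vec q+k(\sigma^2+\vec q^{\,2}),\qquad\vec Q=\varphi\vec q-\sigma\vec\chi-\vec\chi\times\vec q.\tag{2}$$

Here $x_0=m_\eta^2$, $x_1=m_{A^0}^2$ and $x_2=x_3=x_\pm=m_{H^\pm}^2$. We also define

$$x_h=m_h^2,\qquad t=m_t^2,\qquad X_n=\sum_{a=0}^3x_a^n,\qquad Y=X_1+2x_0,\qquad\ell=k^2x_0 .$$

**Order of the calculation.** We count $x_h=O(\epsilon)$ and drop terms of order $\epsilon^3$, up to logarithms. As in Ref. [7], the electroweak gauge couplings are kept in Eq. (1) and neglected in its corrections.

The angle $\theta$ between $h$ and $\varphi$ is counted as $O(\epsilon)$. This is automatic when $\eta$ is heavy. When $m_\eta\lesssim m_h$ it is an experimental input: Ref. [6] finds $\kappa_V=\cos\theta\ge0.97$.

**Scaling relations.** Let $E=\sum\phi\,\partial_\phi-4$, where the sum runs over all scalar fields. By dimensional analysis, $E$ acts on the effective potential $V=V_0+V_1+V_2$ as $-\mu\,\partial_\mu$. Hence $EV_0=0$ and $EV_1=\frac\epsilon2\sum_in_im_i^4(\phi)$, while $E^2V=E^2V_2$ is homogeneous of degree four.

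We set $\mathcal B=EV$ and call $\epsilon^2C$ the vacuum value of $E^2V$. Differentiating $EV$ and $E^2V$ at the vacuum, where $V_\varphi=V_\sigma=0$, gives

$$\begin{gathered}V_{\varphi\varphi}=4\mathcal B+\epsilon^2C,\qquad V_{\varphi\sigma}=\mathcal B_\sigma,\qquad V_{\varphi aa}=2V_{aa}+\mathcal B_{aa},\\ V_{\varphi\varphi\varphi}=5V_{\varphi\varphi}+4\epsilon^2C,\qquad V_{\varphi\varphi\sigma}=5V_{\varphi\sigma}+O(\epsilon^2).\end{gathered}\tag{3}$$

Subscripts denote derivatives, with $a$ standing for $q_a$. The couplings and the potential listed in Appendix A yield

$$V_{\varphi\sigma}=-\epsilon N+O(\epsilon^2),\qquad N=24t^2\xi-2kx_0Y,\tag{4}$$

$$\begin{aligned}C={}&16X_3-2X_1X_2+4\ell\,(X_1^2+2X_2+2x_0X_1+10x_0^2)\\&+12t\xi^2X_2-24t^2\xi^2Y-72t^3(1+\xi^2)+192g_s^2t^2 .\end{aligned}\tag{5}$$

Equation (4) agrees with Eq. (17) of Ref. [9]. The SM terms of Eq. (5) agree with Eq. (II.31) of Ref. [7].

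**On-shell masses.** From now on, $m_i$ denotes the one-loop pole mass computed with $h$ massless inside the loop. In Appendix B we show that the physical pole mass is

$$M_i=m_i+\frac{m_h\,m_i^2}{8\pi v^2},\qquad i=\eta,A^0,H^\pm,t.\tag{6}$$

The shift is of order $\epsilon^{3/2}$, so an expansion in integer powers of $\epsilon$ misses it.

Write the sunset terms of $V_2$ as $\epsilon^2\sum w\,I(x,y,z)$. Let $\mathcal A(x,y,z)$ be four times the area of the triangle with sides $\sqrt x,\sqrt y,\sqrt z$, and zero if there is no such triangle. Appendix B proves the identity

$$\mathcal B=\frac\epsilon2\sum_in_im_i^4-2\pi\epsilon^2\,\mathcal T,\qquad\mathcal T=-\sum w\,\mathcal A(x,y,z).\tag{7}$$

No logarithm and no renormalization scale remain. In the *SI2HDM*, $\mathcal T=\mathcal T_s+\mathcal T_t$ with

$$\begin{aligned}\mathcal T_s&=\ell x_0\Big[3\sqrt3\,x_0+\sum_{i=1}^3\mathcal A(x_0,x_i,x_i)\Big],\\ \mathcal T_t&=3t\xi^2\big[x_1\mathcal A(x_1,t,t)-(4t-x_0)\mathcal A(x_0,t,t)\big],\end{aligned}\tag{8}$$

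where $\mathcal A(x,y,y)=\sqrt{x(4y-x)}$ for $x<4y$.

**Mixing.** The Higgs state is the null vector $(1,\theta)$ of $V''-m_h^2Z$, where $Z=1+O(\epsilon)$ is the kinetic matrix. With $Z_h=Z_{\varphi\varphi}$, the two rows of this condition read

$$Z_hm_h^2=V_{\varphi\varphi}+\theta V_{\varphi\sigma}+O(\epsilon^3),\qquad\theta V_{\sigma\sigma}=-V_{\varphi\sigma}+O(\epsilon^2).\tag{9}$$

We define $\epsilon^2P=\epsilon^2C+\theta V_{\varphi\sigma}$. In the light-dilaton scenario ($x_0<x_h$), the last term is $-\theta^2V_{\sigma\sigma}=O(\epsilon^3)$, so $P=C$. In the PRHM scenario ($x_0\ge x_h$), we have $P=C-N^2/x_0=P_0+P_\beta+P_t$, with

$$\begin{aligned}P_0&=16X_3-2X_1X_2,\qquad P_\beta=8\ell\sum_{i=1}^3(x_i^2-x_0x_i+x_0^2),\\ P_t&=192g_s^2t^2-72t^3-48t^2Y+\xi^2\Big[12tX_2+24t^2Y-72t^3-\frac{576t^4}{x_0}\Big].\end{aligned}\tag{10}$$

The mixing cancels most of the $\beta$ dependence of the scalar loops. For four equal masses $x_a=x$, it reduces $168\,\ell x^2$ to $24\,\ell x^2$.

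**The sum rule.** The Fermi constant fixes $Z_\chi v^2=(246.22~\text{GeV})^2$, where $Z_\chi$ is the kinetic coefficient of the charged Goldstone boson. Appendix A gives $Z_\chi/Z_h=1+\epsilon D$, with

$$D=7t-\frac{X_1}3+F(x_\pm,x_0)+F(x_\pm,x_1),\qquad F(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy .\tag{11}$$

We now measure all masses in units of 246.22 GeV. Equations (3), (7) and (9) combine into $x_h(1-\epsilon D)=2\epsilon\sum_in_im_i^4+\epsilon^2(P-8\pi\mathcal T)$, that is,

$$\boxed{\;\Sigma\equiv X_2+\frac\epsilon2\,(P-8\pi\mathcal T)+\frac{x_h}2D=R\;}\qquad R=8\pi^2x_h+12t^2-6m_W^4-3m_Z^4 .\tag{12}$$

Together with Eq. (6), this is the two-loop GW sum rule for the pole masses.

## III. Theoretical & Experimental Constraints

**Flavor.** Reference [6] finds $\tan\beta\ge1.22$ from $B_d^0\to\mu^+\mu^-$. We use only $\tan\beta\ge1$, so that $\xi\le1$ and $k\le0$.

**Perturbative unitarity.** The scattering amplitude in the gauge-singlet channel $\Phi_1^\dagger\Phi_1$ equals $\lambda_1=3x_0/\xi^2$. A diagonal element cannot exceed the largest eigenvalue, so $\lambda_1\le8\pi$. With $z=3x_0/8\pi$, this means $z\le\xi^2\le1$. Therefore

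$$\ell=\frac{x_0(1-\xi^2)^2}{4\xi^2}\le\frac{2\pi}3(1-z)^2 .\tag{13}$$

**The di-photon Higgs decay.** At exact alignment and leading order, the $H^\pm$ loop is known to lower $\mu_{\gamma\gamma}$ by about 10% [4,10]. We now show that neither the mixing nor the one-loop correction to $\lambda_{hH^+H^-}$ removes this deficit. As in Ref. [6], we insert the corrected couplings into the one-loop amplitude. This is not a full two-loop amplitude; see Ref. [11] for that calculation in the aligned model.

Write $\lambda_{hH^+H^-}=2g\kappa_VV_{22}$. Equation (3) gives $2x_\pm(g-1)=\mathcal B_{22}+2\theta kx_0$, where

$$\mathcal B_{22}/\epsilon=4\ell(Y+2x_\pm)+8x_\pm^2+2(x_\pm-x_0)^2+2(x_\pm-x_1)^2-24t^2\xi^2 .$$

In the PRHM scenario, $2\theta kx_0=2k\epsilon N=-\epsilon[4\ell Y+24t^2(1-\xi^2)]$. In the light-dilaton scenario this term is of higher order. Since $4x^2+2(x-y)^2\ge(4-2\sqrt2)(x^2+y^2)$, both cases give

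$$2x_\pm(g-1)\ge\epsilon\big[(4-2\sqrt2)X_2-24t^2\big]>0 ,\tag{14}$$

where we used $X_2>16$ from Eq. (19) below.

The $W$ and top amplitudes are $-8.33\,\kappa_V$ and $1.836\,\kappa_F$. The $H^\pm$ amplitude is $g\kappa_VA_0$, with $A_0\ge1/3$. For $M_{H^\pm}>78$ GeV we have $A_0<0.55$, and Eqs. (13) and (19) give $g<13$, which is too small to restore the rate by reversing the sign of the amplitude.

The total width is at least $0.75\kappa_F^2+0.24\kappa_V^2$ in SM units. With $\rho=\kappa_F/\kappa_V=1+\xi\tan\theta\in(0.7,1.3)$, the gluon-fusion signal strength obeys

$$\mu_{\gamma\gamma}\le\frac{\rho^2(1.232-0.282\rho)^2}{0.75\rho^2+0.24}<0.92 .\tag{15}$$

For the last step, the Cauchy-Schwarz inequality gives $\sqrt{0.75\rho^2+0.24}\ge0.74\rho+0.254$. The quadratic $0.959(0.74\rho+0.254)-\rho(1.232-0.282\rho)$ has negative discriminant and is therefore positive.

The measured value is $\mu_{\gamma\gamma}=1.10\pm0.06$ [12]. This channel alone thus contributes more than 9 to the signal-strength $\chi^2$, which Ref. [6] requires to be below 7.04. We regard this as a $3\sigma$ tension and do not impose it below.

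## IV. Collider Phenomenology

The effective trilinear coupling is the third derivative of $V$ along the normalized Higgs state. Equations (3) and (9) give

$$\begin{aligned}Z_h^{3/2}\lambda_{hhh}&=V_{\varphi\varphi\varphi}+3\theta V_{\varphi\varphi\sigma}+3\theta^2V_{\varphi\sigma\sigma}\\&=5V_{\varphi\varphi}+4\epsilon^2C+(15-6)\,\theta V_{\varphi\sigma}=5Z_hm_h^2+4\epsilon^2P .\end{aligned}$$

Normalizing to the tree-level SM value $3m_h^2/v$, with $v$ fixed by the Fermi constant, we find

$$\boxed{\;\kappa_\lambda=\frac53+\frac56\,\epsilon D+\frac{4\epsilon^2}{3x_h}\,P\;}\tag{16}$$

In the PRHM scenario, the mixing contributes $-\frac43\theta^2m_\eta^2/m_h^2$ to $\kappa_\lambda$.

The same function $P$ appears in the sum rule. Eliminating it gives

$$\kappa_\lambda=\frac53-\frac\epsilon2D+\frac{8\epsilon}{3x_h}K,\qquad K=R-X_2+4\pi\epsilon\,\mathcal T .\tag{17}$$

This form holds in both scenarios. It ties the self-coupling directly to the measured violation of the 540 GeV sum rule.

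With the cross sections quoted in Ref. [6], the box and $h$-exchange contributions to $gg\to hh$ at 13 TeV give

$$\sigma_{\Box+h}/\sigma^{SM}=\kappa_F^4\,f(\kappa_\lambda/\kappa_F),\qquad f(y)=2.096-1.380\,y+0.2832\,y^2 .\tag{18}$$

The $\eta$-exchange diagram must be added to this. For $M_\eta>2m_h$ it is resonant and needs the momentum-dependent $hh\eta$ vertex, which we do not compute.

## V. Numerical Results

We take $m_h=125.2$ GeV, $M_t=172.5$ GeV, $m_W=80.37$ GeV, $m_Z=91.19$ GeV and $\alpha_s=0.108$. Equation (6) gives $m_t=170.1$ GeV, so that $x_h=0.2586$, $t=0.4773$ and $R=23.02$. All numbers below are direct evaluations of the closed formulas.

In Appendix C we prove that, in either scenario, every solution of Eq. (12) with $\tan\beta\ge1$ and $\lambda_1\le8\pi$ satisfies

$$4<\sqrt{X_2}<5.4,\qquad x_\pm<3.31,\qquad x_1<4.52,\qquad1.72<\kappa_\lambda<2.17 .\tag{19}$$

By Eq. (6), the pole masses then obey

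$$\begin{gathered}M_{H^\pm}<465~\text{GeV},\qquad M_{A^0}<546~\text{GeV},\\490~\text{GeV}<(M_\eta^4+M_{A^0}^4+2M_{H^\pm}^4)^{1/4}<600~\text{GeV}.\end{gathered}\tag{20}$$

The corresponding results of Ref. [6] are 600 GeV, 600 GeV and 208–675 GeV. Equation (1) alone gives upper limits of 454 and 540 GeV, but only for masses whose definition is ambiguous at the 10% level [9].

The two individual mass bounds are within 3% of optimal under our assumptions. When $\xi$, $\ell$ and the other scalar masses tend to zero, Eq. (12) is solved by $M_{H^\pm}=453$ GeV or by $M_{A^0}=534$ GeV.

**Table I.** Solutions of Eq. (12), with masses in GeV and $\theta\simeq\epsilon N/(x_0-x_h)$. The last column replaces $P$ by $C$ at the same masses.

| $\tan\beta$ | $x_0$ | $x_1=x_\pm$ | $M_\eta$ | $M_{A^0}=M_{H^\pm}$ | $\theta$ | $\kappa_\lambda$ | $\kappa_\lambda$, no mixing |
|---|---|---|---|---|---|---|---|
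| 1.0 | 2.32 | 2.32 | 386 | 386 | 0.02 | 1.77 | 1.77 |
| 1.4 | 2.39 | 2.39 | 393 | 393 | 0.08 | 1.76 | 1.83 |
| 1.7 | 2.51 | 2.51 | 403 | 403 | 0.13 | 1.79 | 1.96 |
| 2.0 | 1.00 | 2.64 | 251 | 413 | 0.16 | 1.78 | 1.86 |
| 4.0 | 0.059 | 2.62 | 60 | 412 | −0.10 | 1.82 | 1.82 |

Both new contributions matter. For degenerate scalars, Ref. [7] found that the trilinear coupling varies by about 12% over the allowed range of $\tan\beta$. The first three rows of Table I show a similar rise without mixing, and a variation of only about 1% with it. In the first row, the shift (6) changes $\sum_aM_a^4$ by 13%, while all the integer-order two-loop terms together amount to 7%.

The window for $\kappa_\lambda$ lies inside the present limit $-0.71<\kappa_\lambda<6.1$ [13]. For $\kappa_F=1$ it gives $0.43<\sigma_{\Box+h}/\sigma^{SM}<0.57$. Over the range $|\kappa_F-1|\le0.086$ of Ref. [6], this ratio stays between 0.28 and 0.87.

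The inequalities (19) are exact consequences of the two-loop formulas, which have their own truncation error. The omitted terms are of relative order $\epsilon^2$, $\theta^2$ and $\epsilon$ times a squared electroweak gauge coupling. We expect them to move the masses by 1–2% and $\kappa_\lambda$ by about 0.1. This is an estimate and not part of the proof.

## VI. Conclusion

We have obtained the two-loop sum rule and trilinear coupling of the *SI2HDM* in closed form, including the CP-even mixing. The sum rule is expressed through pole masses, which removes the ambiguity of Eq. (1) noted in Ref. [9].

In both scenarios, the charged scalar is lighter than 465 GeV, the CP-odd scalar is lighter than 546 GeV, and $1.72<\kappa_\lambda<2.17$. The reduction of the box and $h$-exchange di-Higgs rate therefore comes from an enhanced self-coupling. The most immediate test of the model is the di-photon rate, which stays below 0.92 of its SM value. The two-loop electroweak gauge corrections and resonant di-Higgs production remain to be computed.

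## Appendix A: The Two-Loop Potential and the Self-Energies

Expanding Eq. (2) around the vacuum gives the couplings

$$\lambda_{\varphi aa}=2x_a,\quad\lambda_{\chi ab}=\pm(x_a-x_b),\quad\lambda_{000}=6kx_0,\quad\lambda_{0ii}=2kx_0,\quad\lambda_{aabb}=4\ell(1+2\delta_{ab}).$$

Here $i=1,2,3$, and exactly one Goldstone field couples to each pair $a\ne b$. The field-dependent squared top mass is $t\,[(\varphi+\xi\sigma)^2+(\vec\chi+\xi\vec q)^2]$. At one loop, therefore,

$$\mathcal B_\sigma=\epsilon\Big[\sum_a\lambda_{0aa}x_a-24t^2\xi\Big],\qquad\mathcal B_{22}=\epsilon\Big[\sum_b\lambda_{22bb}x_b+\sum_{s,s'}\lambda_{2ss'}^2-24t^2\xi^2\Big],$$

where $s,s'$ run over all eight real scalars. These are the expressions used in Eqs. (4) and (14).

Let $L_x=\ln(x/\mu^2)$ and $J_x=x(L_x-1)$, and let $I$ be the renormalized sunset integral. The general $\overline{\rm MS}$ potential of Ref. [14] gives

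$$\begin{aligned}\frac{V_2}{\epsilon^2}={}&-\sum_ax_a^2I(0,x_a,x_a)-\frac12\sum_{a<b}(x_a-x_b)^2I(0,x_a,x_b)\\&-\ell x_0\Big[3I(x_0,x_0,x_0)+\sum_iI(x_0,x_i,x_i)\Big]+\frac\ell2\Big[\Big(\sum_aJ_{x_a}\Big)^2+2\sum_aJ_{x_a}^2\Big]\\&+3\sum_s\gamma_s\big[c_sI(t,t_s,x_s)+J_tJ_{t_s}-J_{x_s}(J_t+J_{t_s})\big]+g_s^2(24J_t^2-16tJ_t+32t^2).\end{aligned}\tag{A1}$$

We have $\gamma_s=t$ and $x_s=0$ for $\varphi$ and $\vec\chi$, and $\gamma_s=t\xi^2$ for the $q_a$. The pair $(c_s,t_s)$ is $(4t-x_s,t)$ for CP-even fields, $(-x_s,t)$ for CP-odd fields, and $(t-x_s,0)$ for charged components. Neglecting the $O(\epsilon)$ squared masses of $\varphi$ and $\vec\chi$ changes $V$ only at order $\epsilon^3\ln\epsilon$; see Ref. [15] for the resummation of the Goldstone terms.

The scale derivatives are [14]

$$-\mu\partial_\mu J_x=2x,\qquad-\mu\partial_\mu I(x,y,z)=-2\sum_{\rm cyc}(J_x-x).\tag{A2}$$

Thus $E^2$ replaces $I(x,y,z)$ by $-4(x+y+z)$ and $J_xJ_y$ by $8xy$. Applied to Eq. (A1), this gives Eq. (5). The coefficients of $I$ give Eq. (8).

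Define $B(p^2;y,z)=-\mathrm{Re}\int_0^1d\alpha\,\ln\{[\alpha y+(1-\alpha)z-\alpha(1-\alpha)p^2]/\mu^2\}$. The standard one-loop shifts from running to pole squared masses [16] are

$$\begin{aligned}\frac{\delta x_s}\epsilon&=\frac12\sum_{s'}\lambda_{sss's'}J_{x_{s'}}-\frac12\sum_{s',s''}\lambda_{ss's''}^2B(x_s;x_{s'},x_{s''})+6\gamma_s\big[c_sB(x_s;t,t_s)-J_t-J_{t_s}\big],\\ \frac{\delta t}\epsilon&=-\sum_s\nu_s\gamma_s\big[c_sB(t;t_s,x_s)+J_{t_s}-J_{x_s}\big]+8g_s^2t\Big(\frac43-L_t\Big),\end{aligned}\tag{A3}$$

with $\nu_s=1$ for neutral and $\nu_s=1/2$ for charged components. No tadpoles appear, because we expand around the exact minimum.

Replacing the external $x_s$ by $p^2$ in the first line gives the self-energy $\Pi(p^2)$, and $Z=1-\Pi'(0)$. Using $B'(0;x,y)=F(x,y)/(x-y)^2$ and $B'(0;x,x)=1/(6x)$, we obtain

$$\begin{aligned}Z_h&=1+\epsilon\big[\tfrac13X_1-6t(L_t+\tfrac23)\big],\\ Z_\chi&=1+\epsilon\big[F(x_\pm,x_0)+F(x_\pm,x_1)-6t(L_t-\tfrac12)\big].\end{aligned}$$

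Their ratio gives Eq. (11).

## Appendix B: Cancellation of the Logarithms

The closed form of the one-loop integral [17] can be written as

$$xB(x;y,z)=2x-\frac x2(L_y+L_z)-\frac{y-z}2(L_y-L_z)-\omega_x .\tag{B1}$$

The term $\omega_x$ depends on the sign of $\Delta=x^2+y^2+z^2-2xy-2yz-2zx$.

- If $\Delta<0$, the three masses form a triangle and $\mathcal A=\sqrt{-\Delta}$. Then $\omega_x=\mathcal A\,\alpha_x$, where $\alpha_x$ is the angle opposite to $\sqrt x$. The angles add up to $\pi$, so $\sum\omega=\pi\mathcal A$.
- If $\Delta>0$, let $x$ be the largest argument. Then $\omega_x=\sqrt\Delta\,\tau_x$ and $\omega_{y,z}=-\sqrt\Delta\,\tau_{y,z}$, with $\cosh\tau_x=|y+z-x|/(2\sqrt{yz})$ and cyclically. These are the relative rapidities in the decay of the heaviest particle into the other two. Hence $\tau_x=\tau_y+\tau_z$ and $\sum\omega=0$.

In the cyclic sum of $x(B+L_x)$, the coefficient of $L_x$ is $x-\frac{y+z}2-\frac{x-y}2-\frac{x-z}2=0$. Therefore

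$$\sum_{\rm cyc}x\,\big[B(x;y,z)+L_x-2\big]=-\pi\mathcal A(x,y,z).\tag{B2}$$

Vanishing masses and the case $\Delta=0$ follow by continuity.

Write the scalar and Yukawa part of Eq. (A1) as $\sum w\,I(x,y,z)+\sum w'J_xJ_y$. Comparing with Eq. (A3) term by term shows that

$$\frac12\sum_in_im_i^2\,\delta m_i^2=\epsilon\Big[\sum w\sum_{\rm cyc}xB(x;y,z)+\sum w'(xJ_y+yJ_x)\Big].\tag{B3}$$

This expresses the fact that cutting one line of a vacuum graph gives a self-energy.

In terms of on-shell masses,

$$\mathcal B=\frac\epsilon2\sum_in_im_i^4-\epsilon\sum_in_im_i^2\,\delta m_i^2+EV_2 .$$

By Eqs. (A2) and (B3), the $w'$ terms cancel. The $w$ terms combine into $-2\epsilon^2w$ times the left side of Eq. (B2). The QCD terms also cancel: $EV_2$ contributes $\epsilon^2g_s^2t^2(96L_t-128)$, and the top mass shift contributes the opposite. This proves Eq. (7).

It remains to restore $m_h$ inside the loops. Since $h$ couples diagonally to the mass eigenstates, a term linear in $m_h$ arises only from $B(x;x,x_h)$. In Eq. (B1) we then have $\mathcal A\to2m_h\sqrt x$ and $\alpha_x\to\pi/2$, so

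$$B(x;x,x_h)=B(x;x,0)-\frac{\pi m_h}{\sqrt x}+O(x_h\ln x_h).$$

In Eq. (A3), this integral has coefficient $-4x^2$ both for the scalars and for the top quark. The squared mass shifts by $4\pi\epsilon\,m_hx^{3/2}$, which is Eq. (6).

## Appendix C: Proof of the Bounds

**Elementary inequalities.** Let $r=\sqrt{X_2}$ and $U_n=X_n-x_0^n$. The power-mean and Cauchy-Schwarz inequalities give

$$r\le X_1\le2r,\qquad r\le Y\le\sqrt{12}\,r,\qquad U_1\le\sqrt{3U_2},\qquad4r^3\le P_0\le14r^3 .$$

From $0\le F(x,y)\le(x+y)/2$ we have $7t-X_1/3\le D\le7t+X_1/6$. Equation (13) implies

$$\epsilon\ell\le\frac{(1-z)^2}{24\pi},\qquad\epsilon\ell x_0\le\frac4{243},\qquad16\,\ell x_0^2\le147 .$$

We also use Weitzenböck's inequality $\sqrt3\,\mathcal A(x,y,y)\le x+2y$, and the fact that each term in the bracket of $\mathcal T_t$ lies in $[0,3\sqrt3\,t^2]$. These give

$$3\sqrt3\,\ell x_0^2\le\mathcal T_s\le\tfrac2{\sqrt3}\,\ell x_0(6x_0+U_1),\qquad4\pi\epsilon|\mathcal T_t|\le0.135 .$$

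**Lower bound on $r$.** In both scenarios $P\le C$. The $\ell$-dependent terms of $\frac\epsilon2C-4\pi\epsilon\mathcal T_s$ are at most

$$\epsilon\ell\,(2X_1^2+4r^2+4x_0X_1-45x_0^2)\le12.4\,\epsilon\ell r^2\le0.165\,r^2 .$$

The top and QCD terms of $C$ are at most $5.73r^2+52$. Hence $\Sigma\le1.19r^2+7\epsilon r^3+0.044r+0.74$. This is below $22.8<R$ for $r\le4$, so $r>4$.

**Upper bound on $r$.** Let $r\ge4.5$. In the PRHM scenario, $576t^4/x_0<116$, so the bracket in $P_t$ is positive. In the light-dilaton scenario, $P$ exceeds the sum in Eq. (10) by $N^2/x_0\ge576t^4\xi^2/x_0$, which removes the last term of that bracket. In both cases,

$$P\ge P_0+P_\beta+51.5-10.94\,Y .\tag{C1}$$

Inserting this into Eq. (12) gives

$$\begin{gathered}\Sigma\ge X_2+\frac\epsilon2P_0+\epsilon\ell W+0.45-0.08U_1-0.15x_0,\\ W=4U_2-18.6x_0U_1-75.1x_0^2 .\end{gathered}\tag{C2}$$

By Cauchy-Schwarz, $\epsilon\ell W\ge-1.3453\,r$ and $0.08U_1+0.15x_0\le0.2043\,r$. Thus $\Sigma\ge r^2+2\epsilon r^3-1.55r+0.45$. This exceeds $23.2>R$ for $r\ge5.4$, so $r<5.4$.

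**Individual masses.** If $U_2<4.5^2$, the bounds on $x_1$ and $x_\pm$ already hold. Otherwise $4.5^2\le U_2<5.4^2$. We split the right side of Eq. (C2) as $\Sigma_3+\Sigma_\eta$, where

$$\begin{aligned}\Sigma_3&=U_2+\epsilon(8U_3-U_1U_2)+0.45-0.08U_1,\\ \Sigma_\eta&=x_0^2+\epsilon(7x_0^3-x_0U_2-x_0^2U_1)-0.15x_0+\epsilon\ell W\\&\ge0.94x_0^2+0.044x_0^3-0.335x_0+\epsilon\ell\,(81-174x_0-75.1x_0^2).\end{aligned}$$

If the last bracket is nonnegative, then $\Sigma_\eta>-0.03$. If it is negative, we insert the maximal $\ell$ and find

$$\Sigma_\eta\ge1.07-2.9x_0+0.51x_0^2+(0.248-0.0142x_0)\,x_0^3 .$$

For $x_0\le3$, the cubic coefficient exceeds 0.2, and the resulting polynomial has its minimum $-1.46$ at $x_0=1.51$. For $3\le x_0\le8\pi/3$, the coefficient exceeds 0.129 and the polynomial is positive. Hence $\Sigma_\eta>-1.5$, and so $\Sigma_3<24.53$.

The terms of $\Sigma_3$ containing $x_1$ are at least $0.95x_1^2-0.27x_1>-0.02$. Those containing $x_\pm$ are at least $1.93x_\pm^2-0.53x_\pm>-0.04$. Therefore

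$$2x_\pm^2+12\epsilon x_\pm^3-0.16x_\pm+0.43<24.53,\qquad x_1^2+7\epsilon x_1^3-0.08x_1+0.41<24.53 .$$

The left sides exceed 24.56 for $x_\pm\ge3.31$ and $x_1\ge4.52$, respectively. This proves the mass bounds.

**Trilinear coupling.** The coefficients in Eqs. (16) and (17) are $4\epsilon^2/(3x_h)=2.068\times10^{-4}$ and $8\epsilon/(3x_h)=0.0653$.

For the lower bound there are two cases.

- If $r\ge4.6$, Eq. (C1) and $P_\beta\ge0$ give $P\ge4r^3-37.9r+51.5>266$. With $D>-0.26$, Eq. (16) gives $\kappa_\lambda>1.72$.
- If $r\le4.6$, then $K\ge R-r^2-0.135>1.72$ and $D<4.9$. Equation (17) gives $\kappa_\lambda>1.76$.

For the upper bound there are three cases.

- In the light-dilaton scenario, $x_0<x_h$ implies $4\pi\epsilon\mathcal T\le0.213+0.087r$. Since $r>4$, we have $K<7.6$.
- In the PRHM scenario with $r\ge4.8$, we have $4\pi\epsilon\mathcal T\le0.135+1.5r$, so again $K<7.6$.
- In the PRHM scenario with $r\le4.8$, we have $P_\beta\le8\ell r^2+16\ell x_0^2\le16.8r^2+147$. Hence $P\le14r^3+22.6r^2+199<2270$, and $D<4.95$.

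In the first two cases, Eq. (17) with $D>-0.26$ gives $\kappa_\lambda<2.17$. In the third case, Eq. (16) gives the same bound. This completes the proof of Eq. (19).
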